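\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Pfin}{\mathcal{P}(\omega)/\mathrm{fin}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\sm}{\setminus}
\newcommand{\prf}{\noindent\textbf{Proof. }}
\newcommand{\bs}{\hfill$\blacksquare$\medskip}

\title{On the equivalence relations between $\ell^{p}$ and $\ell^{q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bE_f$ identify two points of $[0,1]^\omega$ when $\sum_n f(|x_n-y_n|)$ converges. We give a short proof of M\'atrai's theorem that, for $1\le p<q<\infty$, every linear suborder of $\Pfin$ embeds into the Borel reducibility order between $\bE_{\Id^p}$ and $\bE_{\Id^q}$. The same proof gives Yin's stronger result that $\Pfin$ itself embeds. The reductions are obtained by listing circles of different radii. Nonreducibility is proved directly, without first making a reduction modular.
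\end{abstract}

\section{Introduction}

A function $f\colon[0,1]\to\real^+$ determines a relation $\bE_f$ on $[0,1]^\omega$ by
$$x\,\bE_f\,y\iff\sum_{n<\omega}f(|x(n)-y(n)|)<\infty .$$
For the power function $f=\Id^p$, $1\le p<\infty$, this is Borel equivalent to the coset relation $\real^\omega/\ell^p$. R.~Dougherty and G.~Hjorth \cite{DH} proved that these relations increase strictly with $p$, and S.~Gao \cite[p.~74]{G} asked whether each of them is the infimum of those with a larger exponent.

T.~M\'atrai \cite{M} showed that the answer is no, and that every linear suborder of $\Pfin$ fits between $\bE_{\Id^p}$ and $\bE_{\Id^q}$ when $p<q$. Under the Continuum Hypothesis, this covers all linear orders of size continuum. L.~Ding and Z.~Yin \cite{DY} then found incomparable relations of the form $\bE_f$, and Yin \cite{Y} embedded the whole of $\Pfin$ into each such interval.

Our purpose is to prove these results more simply. Put $L(t)=1-\log t$. Given $1\le p<\infty$ and $0\le a<b<\infty$, we write down continuous functions $f_U$ $(U\subseteq\omega)$ such that, for all $q>p$,
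\begin{gather}
\label{main1}
\bE_{\Id^p}\le_B\bE_{\Id^p/L^a}\le_B\bE_{f_U}\le_B\bE_{\Id^p/L^b}<_B\bE_{\Id^q},\\
\label{main2}
\bE_{f_U}\le_B\bE_{f_V}\iff U\sm V\text{ is finite}.
\end{gather}
This is Corollary \ref{embed}. It contains M\'atrai's embedding theorem \cite[Corollary 31]{M}, including his logarithmic bounds.

The earlier proofs have two long parts, and we replace both. Reductions were built from Koch curves in \cite{DH} and from tent functions in \cite[Theorem 16]{M}. The latter requires a case analysis of dyadic intervals, and every application, in \cite{M} as in \cite{DY,Y}, requires a sequence of amplitudes solving a recursion with side conditions. In Section \ref{red} we use circles, along which distance is translation invariant, and we only have to count how many copies of each circle to take.

Nonreducibility was proved by turning a Borel reduction into a modular one, in which each block of the output depends on one input coordinate. This is the method of \cite[Theorem 2.2]{DH}, and it is followed in \cite[Theorem 5.11]{Ka}, \cite[Theorem 18]{M} and \cite[Section 4]{D}. In Section \ref{nonred} we avoid it by applying an inequality from Section \ref{basic} to a path which zigzags between two points. Section \ref{app} contains the applications. We do not discuss the results of \cite{M} on $E_1$, or its examples in which growth order fails to decide reducibility, as the embedding theorem does not depend on them.

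The proof of (\ref{main1}) and (\ref{main2}) uses only two facts from descriptive set theory. A $G_\delta$ subset of a Polish space is Polish \cite[(3.11)]{K}, and a Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set \cite[(8.38)]{K}.

We write $\le_B$ for Borel reducibility and $<_B$ for its strict part. For a finite or countable family $u=(u(i))_i$ in $[-1,1]$ we put $\|u\|_f=\sum_i f(|u(i)|)$. The notation $A\lesssim B$ means $A\le CB$ with a constant depending only on the functions involved, and $A\approx B$ means $A\lesssim B\lesssim A$. A function $h$ is \emph{essentially increasing} if $h(s)\lesssim h(t)$ for $s\le t$. Statements of \cite{M} are numbered as in the arXiv version.

\section{Basic properties}\label{basic}

\begin{definition}\rm
A continuous function $f\colon[0,1]\to\real^+$ is \emph{admissible} if it is positive on $(0,1]$ and
\begin{itemize}
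\item[$(F_1)$] $f(t)/t$ is nondecreasing on $(0,1]$;
\item[$(F_2)$] $f(s)f(t)\lesssim f(st)$ for $s,t\in[0,1]$.
\end{itemize}
\end{definition}

Such an $f$ is increasing and satisfies $f(0)=0$ and $f(t/2)\approx f(t)$. A dyadic form of $(F_2)$ appears in \cite{DY} as a way of verifying condition $(A_1)$ of \cite{M}. The next lemma isolates the comparison of long and short increments made in \cite[Lemma 23]{M}.

\begin{lemma}\label{chain}
For every admissible $f$ there is a $\gamma>0$ with the following property. If $n\ge1$, $I\subseteq\omega$ and $u_0,\dots,u_n\in[0,1]^I$, then
$$\sum_{i<n}\|u_{i+1}-u_i\|_f\ \ge\ \gamma\,n\,f(1/n)\,\|u_n-u_0\|_f .$$
\end{lemma}

\prf It suffices to treat one coordinate, so let the $u_i$ be numbers. We may suppose $D=|u_n-u_0|>0$. Put $r=D/(2n)$. By $(F_1)$ we have $f(t)\ge(t-r)f(r)/r$ for $t\ge r$, and this is trivially true for $t<r$. The numbers $|u_{i+1}-u_i|$ add up to at least $2nr$, so
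$$\sum_{i<n}f(|u_{i+1}-u_i|)\ge nf(r)\gtrsim nf(1/2)f(1/n)f(D),$$
where the last step uses $(F_2)$ twice. \bs

Taking $n=2$, we get a constant $K\ge1$ such that
\begin{equation}\label{tri}
\|w-u\|_f\le K\big(\|v-u\|_f+\|w-v\|_f\big)\qquad(u,v,w\in[0,1]^\omega).
\end{equation}
In particular, $\bE_f$ is a Borel equivalence relation for every admissible $f$.

\section{Reducibility results}\label{red}

\begin{theorem}\label{up}
If $f$ and $g$ are admissible and $g/f$ is essentially increasing on $(0,1]$, then $\bE_f\le_B\bE_g$.
\end{theorem}

The curve in the proof is a lacunary helix. Such curves are classical in the study of snowflaked metrics; see \cite{NS,Kah,A}.

\medskip
\prf We find a countable set $J$ and a continuous $\Phi\colon[0,1]\to[0,1]^J$ with
\begin{equation}\label{curve}
\|\Phi(x)-\Phi(y)\|_g\approx f(|x-y|)\qquad(x,y\in[0,1]).
\end{equation}
Applying $\Phi$ in every coordinate and identifying $\omega\times J$ with $\omega$ then gives the reduction.

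Let $m_{-1}=0$ and $m_n=\lceil\max_{k\le n}f(2^{-k})/g(2^{-k})\rceil$ for $n<\omega$. These integers are nondecreasing, and the hypothesis on $g/f$ gives $m_n\,g(2^{-n})\approx f(2^{-n})$ for $n<\omega$. Let $\Phi$ consist of $m_k-m_{k-1}$ copies of the circle
$$\Gamma_k(x)=2^{-k-1}\big(1+\cos(2^kx),\ 1+\sin(2^kx)\big)\in[0,1]^2$$
for each $k<\omega$.

Suppose that $t=|x-y|$ lies in $(2^{-n-1},2^{-n}]$. The Euclidean distance between $\Gamma_k(x)$ and $\Gamma_k(y)$ is $2^{-k}|\sin(2^{k-1}t)|$. For $k\le n$ it lies in $[t/4,t/2]$, so the larger of the two coordinate differences lies in $[t/8,t]$. Hence the $m_n$ circles with $k\le n$ contribute $\approx m_n\,g(2^{-n})\approx f(2^{-n})$ to the left side of (\ref{curve}). The others contribute at most
$$2\sum_{k>n}m_k\,g(2^{-k})\lesssim\sum_{k>n}f(2^{-k})\le\sum_{k>n}2^{n-k}f(2^{-n})=f(2^{-n}),$$
by $(F_1)$. Since $f(2^{-n})\approx f(t)$, we have (\ref{curve}). \bs

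\begin{remark}\rm
The same computation gives \cite[Theorem 16]{M}. There $f$ and $g$ are essentially increasing, they vanish at $0$ and satisfy $f(t/2)\approx f(t)$ and $g(t/2)\approx g(t)$ (by \cite[Proposition 2]{M}), and one is given $\kappa_k\in[0,1]$ with
$$f(2^{-n})=\sum_{k\le n}g(2^{k-n}\kappa_k),\qquad\sum_{k\ge n}g(\kappa_k)\lesssim f(2^{-n}).$$
Let $\Phi$ consist of one copy of $2^k\kappa_k\Gamma_k$ for each $k$. The $k$th circle contributes $\approx g(2^{k-n}\kappa_k)$ if $k\le n$ and $\lesssim g(\kappa_k)$ if $k>n$, so (\ref{curve}) holds. The remaining hypothesis of that theorem, which bounds $\kappa_n$ by the earlier amplitudes, is not needed.
\end{remark}

\section{Nonreducibility results}\label{nonred}

\begin{theorem}\label{down}
Let $f$ be admissible, and let $g\colon[0,1]\to\real^+$ satisfy $g(0)=0<g(1)$ and
$$\liminf_{n\to\infty}g(2^{-n})/f(2^{-n})=0 .$$
Then $\bE_g\not\le_B\bE_f$.
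\end{theorem}

If $g$ is admissible too, the hypothesis is equivalent to $\liminf_{t\to+0}g(t)/f(t)=0$. That a lower limit suffices in M\'atrai's nonreducibility theorem was observed in \cite{DY}.

As in \cite{DH}, we first show that changing an input coordinate from $0$ to $1$ has a definite effect on the output, and then divide this change into $n$ small ones. The difference lies in Step 2. It compares modifications of two unrelated points, so we never need the effect of a change to be independent of the earlier coordinates.

\medskip
\prf Suppose that $\vt$ is a Borel reduction of $\bE_g$ to $\bE_f$. Give $Q=\mathbb{Q}\cap[0,1]$ the discrete topology, and restrict $\vt$ to the Polish space $Q^\omega$. Let $x[k,a]$ denote $x$ with its $k$th entry replaced by $a\in Q$. For $I\subseteq\omega$ put
$$d_I(x,y)=\|(\vt(x)-\vt(y))|_I\|_f,\qquad d=d_\omega,$$
and define a Borel function $\delta\colon Q^\omega\to[0,\infty]$ by
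$$\delta(x)=\limsup_{k\to\infty}d(x[k,0],x[k,1]).$$

Choose a dense $G_\delta$ set $C\subseteq Q^\omega$ on which $\vt$ and $\delta$ are continuous and all of whose points have infinitely many zero entries. Transposing two values in one coordinate is a homeomorphism of $Q^\omega$, and these homeomorphisms generate a countable group. After intersecting the images of $C$ under this group, we may assume that $C$ is closed under all the maps $x\mapsto x[k,a]$. For finite $I$, the function $d_I$ is continuous on $C\times C$. Moreover, for $x\in C$,
\begin{equation}\label{near}
x[k,a]\to x\ \text{ in $C$ as }k\to\infty,\ \text{ uniformly in }a\in Q .
\end{equation}

Fix a complete compatible metric on $C$. We shall build sequences of the form $x_{j+1}=x_j[k_j,a_j]$. It is understood each time that $k_j>k_{j-1}$ and that, using (\ref{near}), $k_j$ is taken so large that $x_{j+1}$ is within $2^{-j}$ of $x_j$. Then $(x_j)$ converges \emph{in $C$}, and its limit is $x_0$ with the entry at each $k_j$ replaced by $a_j$.

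\medskip
\noindent\emph{Step 1. The function $\delta$ does not vanish identically on $C$.}

Suppose it does, and let $K$ be as in (\ref{tri}). Start with any $x_0\in C$. Since $x_j$ has infinitely many zeros and $\delta(x_j)=0$, we can choose $k_j$ such that $x_j(k_j)=0$ and $x_{j+1}=x_j[k_j,1]$ satisfies $d(x_j,x_{j+1})\le(2K)^{-j-1}$. By (\ref{tri}),
$$d(x_0,x_j)\le\sum_{i<j}K^{i+1}d(x_i,x_{i+1})\le1 .$$
So the limit $x$ satisfies $d_I(x_0,x)\le1$ for every finite $I$, whence $\vt(x_0)\,\bE_f\,\vt(x)$. But $x_0$ and $x$ differ by $1$ in infinitely many coordinates and $g(1)>0$, a contradiction.

\medskip
We can therefore fix $c>0$ such that $O=\{x\in C\colon\delta(x)>c\}$ is nonempty. This set is open in $C$. Let $\gamma$ be as in Lemma \ref{chain}.

\medskip
\noindent\emph{Step 2. Let $x,y\in O$, let $l<\omega$, and let $n\ge2$ be even. For infinitely many $k$ there are $a,b\in Q$ such that $|a-b|=1/n$ and}
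$$d_{[l,\infty)}(x[k,a],y[k,b])>\gamma cf(1/n).$$

By (\ref{near}), $d_{[0,l)}(x[k,0],x[k,1])\to0$. As $\delta(x)>c$, there are infinitely many $k$ with $d_{[l,\infty)}(x[k,0],x[k,1])>c$. For such a $k$, consider the zigzag path
$$x[k,0],\quad y[k,1/n],\quad x[k,2/n],\quad y[k,3/n],\quad\dots,\quad x[k,1].$$
Apply Lemma \ref{chain} to the images of these points under $\vt$, restricted to $[l,\infty)$. It shows that $d_{[l,\infty)}$ exceeds $\gamma cf(1/n)$ on one of the $n$ consecutive pairs. Up to order, every such pair has the required form.

\medskip
\noindent\emph{Step 3. There are $x,y\in C$ with $\|x-y\|_g<\infty$ and $d(x,y)=\infty$.}

For each $i<\omega$, pick an even $N\ge2$ with $g(1/N)\le2^{-i}f(1/N)$ and list it $\lceil1/f(1/N)\rceil$ times. This produces a sequence $(n_j)_{j<\omega}$ of even numbers with
$$\sum_{j<\omega}g(1/n_j)<\infty,\qquad\sum_{j<\omega}f(1/n_j)=\infty .$$
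Starting from $x_0=y_0\in O$ and $l_0=0$, we construct $x_j,y_j\in O$ and $l_0<l_1<\cdots$ such that
\begin{equation}\label{keep}
d_{[l_i,l_{i+1})}(x_j,y_j)>\gamma cf(1/n_i)\qquad(i<j).
\end{equation}
Suppose that $x_j$, $y_j$ and $l_0,\dots,l_j$ are given. Membership in $O$ and the finitely many inequalities (\ref{keep}) are open conditions. By (\ref{near}), they remain true of $x_j[k,a]$ and $y_j[k,b]$ for all large $k$ and all $a,b$. Apply Step 2 to $x_j,y_j,l_j,n_j$ to get such a large $k_j$, together with $a_j$ and $b_j$, and put
$$x_{j+1}=x_j[k_j,a_j],\qquad y_{j+1}=y_j[k_j,b_j].$$
The sum defining $d_{[l_j,\infty)}(x_{j+1},y_{j+1})$ exceeds $\gamma cf(1/n_j)$, hence so does its part over some finite interval $[l_j,l_{j+1})$. This completes the recursion.

The limits $x,y\in C$ differ by $1/n_j$ at $k_j$ and agree elsewhere, so $\|x-y\|_g<\infty$. Letting $j\to\infty$ in (\ref{keep}) and summing over $i$ gives $d(x,y)\ge\gamma c\sum_if(1/n_i)=\infty$. Thus $\vt$ is not a reduction. \bs

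\begin{remark}\rm
Theorem \ref{down} contains \cite[Theorem 18]{M}. There $g(0)=0<g(1)$ and $g(2^{-n})/f(2^{-n})\to0$, while $f=\Id^\alpha\vp$ with $\alpha\ge1$ and $\vp\ge0$ continuous on $[0,1]$. The condition on $\vp$ is that, for some $\varepsilon>0$ and $M<\omega$,
$$\vp(x)>\varepsilon\vp(y)\vp(2^{-n})\qquad\text{whenever }n>M\text{ and }x>y/2^{n+1}.$$
Taking $n=M+1$ shows that $\vp$ is positive and essentially increasing on $(0,1]$, and that $\vp(st)\gtrsim\vp(s)\gtrsim\vp(s)\vp(t)$ for $s>0$ and $t>2^{-M-1}$. For smaller $t>0$, choose $n$ with $2^{-n-1}<t\le2^{-n}$ to get $\vp(st)\gtrsim\vp(s)\vp(t)$ again. So replacing $\vp(x)$ by the comparable function $\max_{y\le x}\vp(y)$ makes $f$ admissible without changing $\bE_f$.
\end{remark}

\section{Applications}\label{app}

Fix $1\le p<\infty$. Functions of the form $\Id^p\vp$ are given the value $0$ at $0$. We use without comment that a positive continuous function on $(0,1]$ which is increasing near $0$ is essentially increasing. The hypothesis of the following lemma is taken from \cite{Y}.

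\begin{lemma}\label{slow}
If $\vp\colon(0,1]\to(0,1]$ is continuous and nondecreasing and $\vp(t)\lesssim\vp(t^2)$, then $\Id^p\vp$ is admissible.
\end{lemma}

\prf Only $(F_2)$ needs checking. For $0<s\le t\le1$ we have $\vp(st)\ge\vp(s^2)\gtrsim\vp(s)\ge\vp(s)\vp(t)$. \bs

\subsection{Embedding $\Pfin$}

We code subsets of $\omega$ by intervals of rapidly growing length, as is done in \cite{Y}. The device goes back at least to A.~Louveau and B.~Veli\v{c}kovi\'c \cite{LV}.

\begin{corollary}\label{embed}
Let $0\le a<b<\infty$. There are admissible functions $f_U$ $(U\subseteq\omega)$ such that (\ref{main1}) and (\ref{main2}) hold for all $q>p$ and all $U,V\subseteq\omega$.
\end{corollary}

\prf For $v\ge0$, let $w_U(v)$ be the Lebesgue measure of $[0,v]\cap\bigcup_{n\in U}[3^n,3^{n+1})$. Both $w_U(v)$ and $v-w_U(v)$ are nonnegative and nondecreasing. Writing $v=\log L(t)$, which decreases in $t$, put
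$$f_U(t)=t^p\exp\big(-av-(b-a)w_U(v)\big).$$
Since $L(t^2)\le2L(t)$, replacing $t$ by $t^2$ increases $v$ by at most $\log2$. So Lemma \ref{slow} shows that all the functions in (\ref{main1}) are admissible. Dividing each of them by its predecessor gives
$$e^{-av},\qquad e^{-(b-a)w_U(v)},\qquad e^{-(b-a)(v-w_U(v))},\qquad t^{q-p}L(t)^b .$$
The first three quotients are nondecreasing in $t$. The last is increasing near $0$ and has limit $0$ there. Theorems \ref{up} and \ref{down} now give (\ref{main1}).

For (\ref{main2}), note that
$$f_V(t)/f_U(t)=\exp\big((b-a)(w_{U\sm V}(v)-w_{V\sm U}(v))\big).$$
If $U\sm V$ is finite, then $w_{U\sm V}$ is bounded. So $f_V/f_U$ is essentially increasing, and $\bE_{f_U}\le_B\bE_{f_V}$ by Theorem \ref{up}. If $U\sm V$ is infinite, then for each of its elements $n$,
$$w_{U\sm V}(3^{n+1})-w_{V\sm U}(3^{n+1})\ge2\cdot3^n-3^n=3^n .$$
So $\liminf_{t\to+0}f_U(t)/f_V(t)=0$, and $\bE_{f_U}\not\le_B\bE_{f_V}$ by Theorem \ref{down}. \bs

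To obtain \cite[Corollary 31]{M} as stated there, take $a=1-\log(17/16)$ and $b=1$, choose a representative $U$ of each element of $\Pfin$, and assign to it the function $f_{\omega\sm U}$.

By Parovi\v{c}enko's theorem \cite{P}, every Boolean algebra of size at most $\aleph_1$ embeds into $\Pfin$, and hence so does every partial order of that size. Under the Continuum Hypothesis, therefore, every partial order of size continuum, and in particular every linear one, embeds between $\bE_{\Id^p}$ and $\bE_{\Id^q}$.

\subsection{The question of S.\ Gao}

We also recover the scale of iterated logarithms of \cite[Corollary 30]{M}. Let $L_0=L$ and $L_{i+1}=1+\log L_i$. For a finitely supported $\eta\in[0,\infty)^\omega$ put $l_\eta=\prod_iL_i^{\eta_i}$.

\begin{corollary}\label{logs}
If $q>p$ and $0<_{\mathrm{lex}}\eta<_{\mathrm{lex}}\eta'$, then
$$\bE_{\Id^p}<_B\bE_{\Id^p/l_\eta}<_B\bE_{\Id^p/l_{\eta'}}<_B\bE_{\Id^q}.$$
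\end{corollary}

\prf By induction, $L_i$ is decreasing, $L_i\ge1$ and $L_i(t^2)\le2L_i(t)$. So the four functions are admissible by Lemma \ref{slow}. The derivative of $\log L_i$ with respect to the variable $u=L(t)$ is $1/(L_0\cdots L_i)$. Hence, as $u\to\infty$, each term of the sequence $u,\log L_0,\log L_1,\dots$ dominates the later ones both in value and in derivative. The logarithm of each of the successive quotients $1/l_\eta$, $l_\eta/l_{\eta'}$ and $\Id^{q-p}l_{\eta'}$ is, up to a constant, a linear combination of these terms whose first nonzero coefficient is negative. So each quotient is increasing in $t$ near $0$ and has limit $0$ there. Apply Theorems \ref{up} and \ref{down}. \bs

Thus $\bE_{\Id^p/L}$ is a lower bound of $\{\bE_{\Id^q}\colon q>p\}$ which lies strictly above $\bE_{\Id^p}$.

Gao's question concerns $\real^\omega/\ell^p$, so we finish by checking that this relation is Borel equivalent to $\bE_{\Id^p}$, with the map used in \cite[Lemma 3]{M}. The inclusion $[0,1]^\omega\subseteq\real^\omega$ is a reduction in one direction. For the other, send $x\in\real$ to $(\min\{1,\max\{0,x-k\}\})_{k\in\mathbb{Z}}$. If $|x-y|=t$, the coordinate differences of the images add up to $t$, and the largest is at least $\min\{t,1\}/2$. The sum of their $p$th powers therefore lies between $2^{-p}\min\{t,1\}^p$ and $t^p$. Applying this map in every coordinate reduces $\real^\omega/\ell^p$ to $\bE_{\Id^p}$.

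\end{document}
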